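\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\grb}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title{String Connections and their Conformal Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

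\begin{document}
\maketitle

\begin{abstract}
We characterize connections on non-abelian gerbes for the string 2-groups by their parallel transport, without assuming fake-flatness. The transport is taken along Riemann surfaces and acts on Hilbert spaces. Its axioms are a unitary version of those of Segal's elliptic objects, and its typical fibre consists of the level $k$ representations of the loop group of a compact, simple, simply-connected Lie group. We prove that over an arbitrary smooth manifold these transport functors are classified by a string connection and a symmetric 2-tensor. Thus the gauge field, the B-field and the Green--Schwarz identity relating them are consequences of the axioms. The resulting surface holonomy is defined in every genus and contains the non-abelian Wilson loops of the gauge field.

\smallskip\noindent
\textbf{MSC 2020}: Primary 53C08, Secondary 81T40, 22E67
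\end{abstract}

\tableofcontents

\section{Introduction}

A connection on a principal bundle can be recovered from its parallel transport, and the gluing and smoothness properties of that transport may serve as its definition \cite{SW1}; see also \cite{BP,LS}. The same is true for abelian gerbes \cite{BTW,BW}. Schreiber and Waldorf extended this principle to non-abelian gerbes \cite{SW2}. Their transport along a surface depends only on its thin homotopy class, and they found that it exists only if the fake curvature vanishes.

For the string 2-groups $\mathrm{String}_k(G)$, which motivate much of the subject, this is a severe restriction: it forces the connection on the underlying $G$-bundle to be flat. The string connections that occur in geometry, for example over the Levi-Civita connection of a string manifold, are rarely of this kind. They have been defined directly, as trivializations of a Chern--Simons 2-gerbe \cite{Wa1} or as adjusted connections \cite{KS,Wa3}. Kim and Saemann \cite{KS} gave a local transport for them that records the curvature in a higher group. It remained unclear whether string connections can be \emph{derived} from axioms for a linear transport along surfaces, in the way that \cite{SW2} derives the fake-flat ones.

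In the present article we show that they can. Following Segal \cite{Se1} and Stolz and Teichner \cite{ST1,ST2}, we replace thin homotopy invariance by conformal invariance. Let $G$ be a compact, simple, simply-connected Lie group, let $k\geq 1$, and let $P$ be a principal $G$-bundle over a smooth manifold $M$. No connection is given. A \emph{conformal transport functor} assigns Hilbert spaces to loops in $M$, and operators to maps from Riemann surfaces to $M$. It satisfies gluing, unitarity and smoothness axioms, and it has a typical fibre: on \emph{constant} maps it is the level $k$ chiral Wess--Zumino--Witten theory, associated to the fibres of $P$. The Hilbert space of a non-constant loop is not assumed to carry a loop group action, and no Ward identities are imposed on non-constant maps. The definition is given in Section \ref{sec:def}.

Our main result (Theorem \ref{th:main}) is a bijection
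\begin{equation*}
\left\{\begin{array}{c}\text{Isomorphism classes of conformal}\\ \text{transport functors of level $k$ on $P$}\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}\text{Isomorphism classes of string}\\ \text{connections of level $k$ on $P$}\end{array}\right\}
\times \Gamma(\mathrm{Sym}^2T^*M).
\end{equation*}
The symmetric tensor enters only through a positive scalar, the exponential of the Dirichlet energy. The bijection has the following consequences.
\begin{enumerate}[(i)]
\item The axioms produce a connection $A$ on $P$, which can be arbitrary, and a 3-form on $M$ whose derivative is the Chern--Weil 4-form of $A$. This is the Green--Schwarz identity, which replaces fake-flatness in the theory of adjusted connections.
\item The axioms detect the integral obstruction, including its torsion. For example, a spin manifold of dimension at least five is string if and only if its spin frame bundle carries a conformal transport functor of level one (Corollary \ref{co:string}).
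\item Every string connection has a holonomy around closed Riemann surfaces. It requires no marking, and on tori it yields the Wilson loops of $A$ (Section \ref{sec:hol}).
\end{enumerate}

In Section \ref{sec:constr} we construct the transport functor of a string connection. The idea of this direction is not new. Stolz and Teichner described a conformal connection on the spinor bundle of loop space, using free fermions \cite{ST1,ST2}. Bunke constructed the corresponding trivialization of a Pfaffian line for closed surfaces \cite{Bu}, Kristel and Waldorf constructed the fusion product \cite{KW}, and Dai and Han studied an elliptic holonomy on loop space \cite{DH}. The coupling of conformal blocks to a gauge field is classical in physics \cite{Wi,Ga}. We give a Hilbert space construction for all groups, levels and genera.

The main new content is the converse, proved in Section \ref{sec:rec}. We know of no earlier classification of elliptic objects with an infinite-dimensional typical fibre. The proof has three steps. First, we transport along shrinking annuli and find a holomorphic vector bundle of \emph{currents} over every planar domain mapped to $M$. Its $\db$-operator determines the connection $A$. Second, we prove a rigidity theorem, saying that $A$ determines the transport functor up to a factor of rank one. The difficulty is to exclude additional states over non-constant loops. We do this by cutting a torus in two ways, as in Cardy's argument \cite{Ca}; in one of them all cross-sections are constant loops. Third, we show that the factor of rank one comes from a symmetric tensor and an abelian gerbe on $P$.

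We glue along circles only. The extension to intervals and points proposed in \cite{ST1} is not treated, and is not needed for the classification.

\section{Foundations}

In this section we collect what we need about loop groups, conformal blocks and string connections. The group $G$ and the level $k$ are fixed throughout.

\subsection{Positive Energy Representations}

Let $\beta$ be $k/2\pi i$ times the invariant bilinear form on $\gc$ for which long roots have squared length two. It is imaginary on $\g$. Let $\Lambda$ be the finite set of weights of level $k$, and let $\hh^\lambda$, $\lambda\in\Lambda$, be the irreducible positive energy representations. The Sugawara operator $L_0$ has finite-dimensional eigenspaces, and $e^{-tL_0}$ is trace class for $t>0$. For $\lambda\neq 0$ its eigenvalues, the \emph{weights}, are positive. In $\hh^0$ they are non-negative integers; the space of weight zero is spanned by the vacuum $\Omega$, and the space of weight one is $\gc$.

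A vector has \emph{finite energy} if it is a finite sum of eigenvectors. It is \emph{analytic} if it lies in the range of $e^{-\epsilon L_0}$ for some $\epsilon>0$, and \emph{smooth} if it lies in the domain of all powers of $L_0$. A smooth loop $X\in L\gc$ acts on smooth vectors by an operator $J(X)$, and
\begin{equation}\label{eq:comm}
[J(X),J(X')]=J([X,X'])+\oint\beta(\dd X,X'),\qquad J(X)^*=-J(\bar X).
\end{equation}
The operator $J(\xi z^n)$ lowers weights by $n$. We use the following facts \cite{GW,PS,TL}.
\begin{enumerate}[(a)]
\item There is a bound $\|J(X)v\|\leq C\|X\|_{C^m}\|(1+L_0)^{1/2}v\|$ for some $C$ and $m$.
\item On $L\g$, the operators $J$ integrate to a unitary representation of a central extension of $LG$, which acts smoothly on the Fr\'echet space of smooth vectors. Conjugation by $u\in LG$ takes $J(X)$ to $J(\Ad_uX)$ plus a scalar.
\item Orientation-preserving diffeomorphisms of $S^1$ are implemented by unitary operators that preserve smooth vectors and intertwine the operators $J$.
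\end{enumerate}
On the conjugate space $\overline{\hh^\lambda}$ we let $X$ act by the negative transpose of $J(X)$. This is a positive energy representation for the reversed circle. Complex loops do not act by bounded operators, and the following lemma serves as a substitute.

\begin{lemma}\label{lem:flow}
Let $\hh$ be a tensor product of $n$ spaces $\hh^\lambda$ or $\overline{\hh^\lambda}$, and let $X_t$, $t\in[0,1]$, be a smooth path in $(L\gc)^n$. Consider the equation $\dot v_t=J(X_t)v_t$ in the smooth vectors of $\hh$.
\begin{enumerate}[(i)]
\item It has a solution with any initial value $v_0=e^{-\epsilon L_0}w$, depending smoothly on $X$ and $w\in\hh$.
\item The end values of solutions with finite energy initial values are dense.
\item A solution is determined by its value at any one time.
\item If $X_t$ is real, the equation is solved by unitary operators.
\end{enumerate}
\end{lemma}

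\begin{proof}
We may assume that no factor is conjugated. Statement (iv) is fact (b). Solve $\dot g_t=X_tg_t$ with $g_0=1$. By \cite[Sections 8.1 and 8.6]{PS} we can write $g_t=u_th_t$, smoothly in all parameters, where $u_t$ consists of based loops in $G$ and $h_t$ extends holomorphically to the unit disc. The loop $\Xi_t=\dot h_th_t^{-1}$ extends holomorphically, so that $e^{sL_0}J(\Xi_t)e^{-sL_0}=J(\Xi_t(e^{-s}\,\cdot\,))$ for $s\geq 0$. By fact (a),
\begin{equation*}
\|e^{(s-\delta)L_0}J(\Xi_t)v\|\leq C\delta^{-1/2}\|e^{sL_0}v\|\qquad(0<\delta\leq s\leq\epsilon).
\end{equation*}
Hence the $j$-th term of the Dyson series for $\dot w_t=J(\Xi_t)w_t$, $w_0=v_0$, has norm at most $C^j(2j/\epsilon)^{j/2}\|w\|/j!$ after applying $e^{\epsilon L_0/2}$. The series thus converges to an entire function of $(\Xi,w)$. Let $U_t$ be the unitary solution operator for $\dot u_tu_t^{-1}$. By fact (b), $U_tw_t$ solves the given equation up to a scalar term, which we remove by rescaling. This proves (i).

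The operators $J(\Xi_t)$ preserve the finite-dimensional spaces of vectors of bounded weight. So $w_0\mapsto w_1$ is a bijection of the finite energy vectors, and (ii) follows. The pairing of a solution in $\hh$ with a solution in $\overline{\hh}$ is constant. By (ii) for $\overline\hh$, a solution that vanishes at one time vanishes at all later times. Reversing time gives (iii).
\end{proof}

\subsection{Surfaces and Conformal Blocks}

A \emph{surface} is a compact Riemann surface $\Sigma$ whose boundary circles are analytically parameterized by $S^1$. A circle is \emph{outgoing} if it carries the boundary orientation, and \emph{incoming} otherwise. A \emph{cylinder} is an annulus with one circle of each kind, for example $C_t=S^1\times[0,t]$. The \emph{reflection} $\Sigma^\dagger$ has the opposite complex structure and the same parameterizations.

Boundary circles are labelled by elements of $\Lambda$. We write $\hh_{\partial\Sigma}$ for the Hilbert tensor product of the spaces $\hh^\lambda$ of the outgoing circles and the spaces $\overline{\hh^\lambda}$ of the incoming circles. Its elements can be regarded as Hilbert--Schmidt operators. By \emph{gluing} we mean gluing two surfaces along a possibly empty set of equally labelled pairs of circles, one incoming and one outgoing. Vectors are glued by contraction. For $X:\Sigma\to\gc$ we write $J_\partial(X)$ for the sum of the operators of its boundary values. These operators satisfy \eqref{eq:comm} with the integral taken over $\partial\Sigma$.

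If $\Sigma$ has no closed components, its space of \emph{conformal blocks} is
\begin{equation*}
V(\Sigma)=\{v\in\hh_{\partial\Sigma}\text{ smooth}\;|\;J_\partial(X)v=0\text{ for all holomorphic }X:\Sigma\to\gc\}.
\end{equation*}
This is the finite-dimensional space of \cite{TUY} for the pointed curve obtained by capping $\Sigma$ with discs, and it consists of analytic vectors. Indeed, let $v$ be an algebraic conformal block. Then $\|e^{\epsilon L_0}v\|^2$ is the series obtained by sewing $v$ to its conjugate, with an auxiliary vacuum insertion in each component. Sewing series converge absolutely as long as the sewing parameters are smaller than the products of the radii of disjoint coordinate discs \cite[Section 13]{Gu}. This applies for small $\epsilon$, because the parameterizations extend to collars. Invariance passes from meromorphic to holomorphic $X$ by Runge's theorem.

We use the following standard properties.
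\begin{enumerate}[(V1)]
\item The space $V$ of a disc is one-dimensional for the label $0$, and zero otherwise. That of a cylinder is one-dimensional for equal labels, and zero otherwise. For all $\lambda,\mu$ there is a $\nu$ such that $V$ is non-zero for a pair of pants with incoming labels $\lambda,\mu$ and outgoing label $\nu$.
\item Gluing is an isomorphism $\bigoplus V(\Sigma_1)\otimes V(\Sigma_2)\to V(\Sigma)$, where the sum runs over the labels of the glued circles \cite{TUY}, \cite[Section 12]{Gu}. In particular, $V(\Sigma)\neq 0$ if all labels are $0$. Further, $V(\Sigma)\cong V(\Sigma\setminus D)\otimes V(D)$ for a disc $D$ in the interior, whose boundary we always label $0$. We use this isomorphism to define $V$ for closed surfaces.
\item Let $C\subset\C$ be a cylinder, $v\in V(C)$, and $X:C\to\gc$ holomorphic. Insert the weight one vector $X(z)$ at the point $z$ by means of (V2), and integrate $\dd z/2\pi i$ along a circle parallel to the boundary circles. The result is $J(X|_{\mathrm{out}})v=vJ(X|_{\mathrm{in}})$ \cite{TUY}.
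\item The torus obtained by closing up $C_t$ is also obtained by closing up $C_{4\pi^2/t}$ in the other direction. Let $b^\lambda$ and $\tilde b^\lambda$ be the blocks obtained in these two ways from $e^{-tL_0}$ and $e^{-4\pi^2L_0/t}$ on $\hh^\lambda$. Then $b^0$ is a non-zero multiple of $\sum_\lambda S_{0\lambda}\tilde b^\lambda$, where the numbers $S_{0\lambda}$ are independent of $t$ and $S_{00}\neq 0$ \cite{KP,Zh}.
\end{enumerate}
The unit disc has the preferred block $\Omega$, and $C_t$ has the preferred block $e^{-tL_0}$. The unit disc with the disc $w\mapsto b+\rho w$ removed and with labels $0$ has the preferred block $e^{bL_{-1}}\rho^{L_0}$, which is holomorphic in $(b,\rho)$. We omit these blocks from the notation.

\subsection{String Connections}\label{sec:string}

An abelian gerbe $\grb$ with connection over a manifold $N$, with curvature $H\in\Omega^3(N,i\R)$, defines a hermitian line bundle $L$ with connection over the loop space $LN$ \cite{Br,BW}. Its curvature is $(\xi,\eta)\mapsto-\oint\iota_\eta\iota_\xi H$, and it is canonically trivial over constant loops. A map $s:\Sigma\to N$ defines a unit vector $\Hol_\grb(s)$ in the tensor product of the lines of its boundary loops, conjugated for incoming circles. These vectors are compatible with gluing and reflection. They equal $1$ on constant maps and the identity on constant paths in $LN$, and in families they satisfy
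\begin{equation}\label{eq:holvar}
\nabla_t\Hol_\grb(s_t)=\Big(\int_\Sigma s_t^*\iota_{\dot s_t}H\Big)\Hol_\grb(s_t).
\end{equation}
The holonomy around closed surfaces determines $\grb$ up to isomorphism.

Let $p:P\to M$ be a principal $G$-bundle. For a connection $A$ on $P$ we put
\begin{equation*}
CS(A)=\tfrac12\beta(A\wedge\dd A)+\tfrac16\beta(A\wedge[A\wedge A]).
\end{equation*}
If $\xi^\sharp$ denotes the vertical vector field of $\xi\in\g$, then
\begin{equation}\label{eq:cs}
\iota_{\xi^\sharp}CS(A)=\tfrac12\beta(\xi,\dd A),\qquad \dd CS(A)=\tfrac12\beta(F_A\wedge F_A).
\end{equation}

\begin{definition}
A \emph{string connection} of level $k$ on $P$ is a pair $(A,\grb)$ of a connection on $P$ and an abelian gerbe with connection over $P$ whose curvature is $CS(A)+p^*K$ for some $K\in\Omega^3(M,i\R)$. Two string connections are \emph{isomorphic} if they have the same $A$ and isomorphic gerbes.
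\end{definition}

By \eqref{eq:cs} we have the Green--Schwarz identity $\dd K=-\frac12\beta(F_A\wedge F_A)$. Let $c(P)\in\mathrm H^4(M,\Z)$ be the transgression of a generator of $\mathrm H^3(G,\Z)$. Since $G$ is 2-connected, the Serre exact sequence shows that string connections exist if and only if $k\,c(P)=0$. In that case, for each $A$, their isomorphism classes form a torsor over the classes of abelian gerbes with connection over $M$.

For $G=\mathrm{Spin}(n)$ and $k=1$ these classes are precisely the isomorphism classes of geometric string structures in the sense of \cite{Wa1}; see \cite{Be} and \cite[Theorem 6.3.3]{Wa2}. Those are in turn the non-abelian string bundle gerbes lifting $P$, with adjusted and adapted connections \cite{Wa3}.

\section{Conformal Transport Functors}\label{sec:def}

In this section we give the central definition and state the classification. We then prove two results needed later, one on short cylinders and one on the case of rank one.

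\subsection{Definition and Classification}

A map $\phi:\Sigma\to M$ is \emph{piecewise smooth} if it is continuous and becomes smooth, up to the boundary, after cutting $\Sigma$ along finitely many disjoint analytic circles in its interior. We call these circles \emph{creases}. All maps are assumed piecewise smooth, so that they can be glued whenever their boundary loops agree. For a smooth loop $\gamma$ we denote by $C_t(\gamma)$ the cylinder $C_t$ with the map $\gamma\circ\mathrm{pr}_1$.

\begin{definition}\label{def:trans}
A \emph{conformal transport functor} $Z$ of level $k$ on a principal $G$-bundle $P$ over $M$ consists of
\begin{itemize}
\item a Hilbert space $\hh^\lambda_\gamma$ for each $\lambda\in\Lambda$ and each smooth loop $\gamma$, such that $\hh^\lambda_x=P_x\times_G\hh^\lambda$ for constant loops $x$;
\item a linear map $Z(\Sigma,\phi):V(\Sigma)\to\hh_{\partial\phi}$ for each labelled surface $\Sigma$ and each $\phi:\Sigma\to M$. Here $\hh_{\partial\phi}$ is formed like $\hh_{\partial\Sigma}$ from the spaces of the boundary loops.
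\end{itemize}
These are subject to the following axioms. In (T3), (T5) and (T6), $\Sigma$ is connected and has non-empty boundary.
\begin{enumerate}[(T1)]
\item \emph{Gluing.} $Z$ is invariant under isomorphisms of surfaces and commutes with gluing.
\item \emph{Unitarity.} $Z(\Sigma^\dagger,\phi)(v^*)=(Z(\Sigma,\phi)v)^*$.
\item \emph{Typical fibre.} If $\phi$ is constant with value $x$, then $Z(\Sigma,\phi)v=v$ in any frame of $P_x$.
\item \emph{Units.} $Z(C_t(\gamma))$ converges strongly to the identity as $t\to0$.
\item \emph{Smoothness.} There is an open cover of $LM$ by \emph{charts}, over each of which unitaries $\hh^\lambda_\gamma\cong\hh^\lambda$ are given, such that $Z(\Sigma_t,\phi_t)v_t$ is smooth in norm for every smooth family and every choice of charts at the boundary circles. Every constant loop lies in an \emph{adapted} chart, i.e.\ one that is induced on constant loops by a smooth local section of $P$.
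\item \emph{Rounding.} Suppose that smooth maps $\phi_n$ have uniformly bounded differentials, and agree with $\phi$ on a fixed neighbourhood of $\partial\Sigma$ and outside sets whose areas tend to zero. Then $Z(\Sigma,\phi_n)\to Z(\Sigma,\phi)$.
\end{enumerate}
An \emph{isomorphism} is a family of unitaries between the spaces $\hh^\lambda_\gamma$ that intertwines the maps $Z(\Sigma,\phi)$ and is the identity over constant loops.
\end{definition}

In (T5) the parameter $t$ ranges over an open subset of some $\R^n$. The complex structure varies on a fixed smooth surface and is fixed near the boundary, the maps $\phi_t$ have no creases, and $v_t=e^{-\epsilon L_0}w_t\in V(\Sigma_t)$ with $w_t$ smooth. It follows that $Z$ is smooth, and in particular continuous, on the Fr\'echet manifold of maps \cite[Chapter I]{KM}. Axiom (T6) says that creases make no contribution of their own.

For a symmetric tensor $q\in\Gamma(\mathrm{Sym}^2T^*M)$, not necessarily definite, we denote by $E_q(\phi)=\frac12\int_\Sigma q(\dd\phi\wedge*\dd\phi)$ the Dirichlet energy. In Section \ref{sec:constr} we construct a conformal transport functor $Z_{A,\grb,q}$ from a string connection $(A,\grb)$ and a symmetric tensor $q$.

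\begin{theorem}\label{th:main}
Let $P$ be a principal $G$-bundle over a smooth manifold $M$. Every conformal transport functor of level $k$ on $P$ is isomorphic to $Z_{A,\grb,q}$ for a unique symmetric tensor $q$ and a string connection $(A,\grb)$ of level $k$ that is unique up to isomorphism. Its automorphism group is $\mathrm H^1(M,\mathrm U(1))$.
\end{theorem}

The proof is completed in Section \ref{sec:proof}. With Section \ref{sec:string} we obtain:

\begin{corollary}\label{co:string}
The bundle $P$ carries a conformal transport functor of level $k$ if and only if $k\,c(P)=0$ in $\mathrm H^4(M,\Z)$. For $G=\mathrm{Spin}(n)$, $n\geq5$, and $k=1$, this is the condition $\frac12p_1(P)=0$.
\end{corollary}

\subsection{Traces of Short Cylinders}

The axioms prescribe the Hilbert spaces only over constant loops. The next proposition shows that the space over any loop has asymptotically the same size.

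\begin{proposition}\label{prop:weyl}
Let $Z$ be a conformal transport functor, let $\gamma$ be a loop, and put $t_n=4\pi^2/n$. Then
\begin{equation*}
\lim_{n\to\infty}\frac{\Tr_{\hh^0_\gamma}Z(C_{t_n}(\gamma))}{\Tr_{\hh^0}e^{-t_nL_0}}=1.
\end{equation*}
\end{proposition}

\begin{proof}
The numerator is the value of $Z$ on the block $b^0$ of a torus. In the other direction this torus is glued along \emph{constant} loops from $n$ copies of $C_1$, each of which is mapped to a segment of $\gamma$ of parameter length $2\pi/n$. Let $R_1^\lambda,\dots,R_n^\lambda$ be their operators. By (V4) it suffices to show that $\Tr(R_n^\lambda\cdots R_1^\lambda)$ tends to $1$ for $\lambda=0$ and to $0$ otherwise; the denominator is the case of a constant loop.

We trivialize $P$ along $\gamma$. By (T3) and (T5), $R_j^\lambda=e^{-L_0}+O(1/n)$ in Hilbert--Schmidt norm, uniformly in $j$. Passing from adapted charts to our trivialization does not affect this estimate, because the operator $g\,e^{-L_0}$ depends smoothly on $g\in G$. For $\lambda\neq0$ we have $\|e^{-L_0}\|<1$, so the trace tends to zero.

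Let $\lambda=0$. The number $\langle\Omega,R^0_j\Omega\rangle$ is the value of $Z$ on a sphere. It is a smooth function of the midpoint and the signed length of the segment. It is even in the length, since the sphere has a holomorphic automorphism exchanging its poles. Hence it equals $1+O(n^{-2})$.

Now insert $1=\Pi+\Pi^\perp$ between all factors of the trace, where $\Pi$ projects onto $\C\Omega$. The term containing only $\Pi$ tends to $1$, and the term containing only $\Pi^\perp$ is $O(2^{-n})$. In any other term, a maximal run of $l$ projections $\Pi^\perp$ contributes a scalar factor of modulus at most $Cn^{-2}2^{-l}$. Summing over lengths and starting points of runs, these terms are bounded by a constant times $\sum_{m\geq1}\binom nm(Cn^{-2})^m$, which tends to zero.
\end{proof}

\subsection{Abelian Transport Functors}

\begin{definition}
An \emph{abelian transport functor} $\ell$ on a manifold $N$ consists of hermitian lines $L_\gamma$, with $L_x=\C$ for constant loops, and of non-zero vectors $\ell(\Sigma,\phi)\in L_{\partial\phi}$. They satisfy the analogues of (T1), (T2) and (T6), and equal $1$ on constant maps. For a fixed connected surface with non-empty boundary, they depend smoothly on smooth maps $\phi$ with fixed boundary loops.
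\end{definition}

For functionals given by a first order Lagrangian, the local form in the next proposition is due to Gr\"uter \cite{Gr}. Here no Lagrangian is assumed. The passage to a gerbe follows \cite{BTW}.

\begin{proposition}\label{prop:ab}
Let $\ell$ be an abelian transport functor on $N$.
\begin{enumerate}[(i)]
\item There are a symmetric tensor $q$ and a gerbe $\grb$ with connection over $N$ such that $\ell(\Sigma,\phi)=e^{-E_q(\phi)}\Hol_\grb(\phi)$ for all smooth maps of closed surfaces.
\item If $\ell(\Sigma,\phi)=1$ whenever $\Sigma$ is closed, then the lines $L_\gamma$ have unitary trivializations, extending those over constant loops, in which $\ell=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\phi$ be a smooth map and let $F$ be a vector field along $\phi$ supported in the interior of a disc. Denote by $\Theta_\phi(F)$ the logarithmic derivative of $\ell$ in the direction $F$. By (T1) it depends only on the restriction of $\phi$ to the disc, and it is conformally invariant.

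We first consider maps $\phi$ from $\C$ to a convex chart with centre $x_0$. Then $\Theta_\phi(F)$ is smooth in $(\phi,F)$, as one sees by cutting $\phi$ off to $x_0$ outside the disc. Choose a function $\chi$ of integral one supported in the open unit disc, and write $\phi_{z,r}(w)=\phi(z+rw)$. By linearity in $F$ and conformal invariance,
\begin{equation*}
r^2\,\Theta_\phi(F)=\int_\C\Theta_{\phi_{z,r}}(\chi F_{z,r})\,\dd^2z\qquad(r>0).
\end{equation*}
The integrand is smooth up to $r=0$, where $\phi_{z,r}$ is constant. We differentiate twice at $r=0$. By the chain rule, $\Theta_\phi(F)$ is the integral of a polynomial in $F$ and the derivatives of $\phi$ and $F$. Its coefficients are smooth functions of $\phi(z)$, and every term contains exactly two derivatives.

If $\phi=x_0$ outside a disc $D$, we integrate this expression along the linear homotopy from $x_0$ to $\phi$. We remove second derivatives by partial integration, and then average over rotations of $\C$. The result is
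\begin{equation*}
\log\ell(D,\phi)=-E_q(\phi)+\int\phi^*B
\end{equation*}
for a complex symmetric tensor $q$ and a complex 2-form $B$ on the chart. By (T2) we may replace $q$ by its real part and $B$ by $i$ times its imaginary part. Thus $\Theta_\phi(F)$ is the first variation of $-E_q$ plus $\int\phi^*\iota_FH$, where $H=\dd B$. The second order term of this expression determines $q$, and the rest then determines $H$. So $q$ and $H$ are globally defined.

Put $h=e^{E_q}\ell$ on closed surfaces. Using a partition of unity, every homotopy can be divided into homotopies supported in discs. Hence a homotopy multiplies $h$ by the exponential of the integral of $H$ over it. It follows that $h$ does not depend on the complex structure. Indeed, two complex structures with the same orientation are related by finitely many changes supported in discs. For each of these we may make $\phi$ constant near the disc by a homotopy, and then the change has no effect.

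We claim that $h(\partial W)=\exp\int_WH$ for every compact oriented 3-manifold $W$ mapped to $N$. It suffices to treat a bordism with a single handle. The claim is invariant under homotopies of the map. So we may assume that the map is constant near the handle and a product elsewhere. Then the integral vanishes, and the two ends differ only in pieces on which the map is constant. This proves the claim.

Taking $W=[0,1]\times\Sigma$ and using (T2) gives $|h|=1$. Taking $W$ closed shows that the periods of $H$ lie in $2\pi i\Z$, so $H$ is the curvature of a gerbe. The quotient of $h$ by its holonomy is a character of $\Omega_2^{\mathrm{SO}}(N)=\mathrm H_2(N,\Z)$, hence the holonomy of a flat gerbe. The tensor product of the two gerbes is $\grb$.

(ii) Choose arbitrary unitary trivializations over non-constant loops. Gluing two copies of $C_{t/2}(\gamma)$, once to a cylinder and once to a torus, shows that $\ell(C_t(\gamma))=1$. Let $\mathcal F$ be the free abelian group on the set of loops, and let $\partial\phi\in\mathcal F$ be the sum of the outgoing loops minus the sum of the incoming loops. If $\partial\phi=0$, we can close up $\Sigma$ with cylinders $C_t(\gamma)$, so $\ell(\Sigma,\phi)=1$. Applying this to disjoint unions $\Sigma_1\sqcup\Sigma_2^\dagger$ shows that $\ell$ is a $\mathrm U(1)$-valued character of the subgroup of boundaries. Extend it to $\mathcal F$ and rescale the trivializations accordingly. Constant loops bound constant discs, so their trivializations do not change.
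\end{proof}

\section{The Transport Functor of a String Connection}\label{sec:constr}

In this section we construct $Z_{A,\grb,q}$. We first couple conformal blocks to a connection on a trivial bundle. The result fails to be gauge covariant by a scalar, and the holonomy of $\grb$ cancels this scalar.

\subsection{Conformal Blocks in a Gauge Field}

Let $\Sigma$ have no closed components. Differential forms on $\Sigma$ are piecewise smooth and may jump along creases, while functions are continuous. For a $\gc$-valued $(0,1)$-form $\alpha$ we write $\db_\alpha X=\db X+[\alpha,X]$.

\begin{lemma}\label{lem:dbar}
For all $(0,1)$-forms $\alpha$ and $\eta$, the equation $\db_\alpha X=\eta$ has a piecewise smooth solution. It can be chosen smoothly in smooth families. If the data converge in $L^4$ and are fixed near $\partial\Sigma$, the solutions can be chosen to converge in $W^{1,4}(\Sigma)$ and in $C^\infty(\partial\Sigma)$.
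\end{lemma}

\begin{proof}
Extend the data to a slightly larger surface, and consider there $\db_\alpha:W^{1,4}\to L^4$. It is a compact perturbation of the split surjection $\db$, so its range is closed and of finite codimension. A functional annihilating the range, extended by zero, solves the adjoint equation on a still larger surface. It vanishes by unique continuation. So $\db_\alpha$ has a bounded right inverse. Neumann series and partitions of unity make it depend smoothly on the data.

Elliptic regularity gives all assertions away from the creases. Near a crease, choose a holomorphic coordinate in which it is a round circle. All angular derivatives of the data are bounded, so difference quotients show that all angular derivatives of $X$ lie in $W^{1,4}$. The equation then expresses the radial derivatives on either side.
\end{proof}

We write $J_\alpha(X)=J_\partial(X)+\int_\Sigma\beta(\alpha\wedge\partial X)$.

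\begin{proposition}\label{prop:y0}
There are unique linear maps $Y_0(\Sigma,\alpha)$ from $V(\Sigma)$ to the smooth vectors of $\hh_{\partial\Sigma}$, depending smoothly on $\alpha$, such that $Y_0(\Sigma,0)$ is the inclusion and
\begin{equation}\label{eq:master}
\dot Y_0=J_\alpha(X)Y_0\qquad\text{whenever}\qquad\dot\alpha=-\db_\alpha X.
\end{equation}
In particular, the Ward identity $J_\alpha(X)Y_0=0$ holds whenever $\db_\alpha X=0$.
\end{proposition}

\begin{proof}
Choose $X_t$ with $\db_{t\alpha}X_t=-\alpha$. For $v\in V(\Sigma)$ solve
\begin{equation}\label{eq:ray}
\partial_tv_t=J_{t\alpha}(X_t)v_t,\qquad v_0=v,
\end{equation}
by Lemma \ref{lem:flow}. We must put $Y_0(\Sigma,\alpha)v=v_1$, which proves uniqueness.

Let all data depend on a second parameter $s$. Solve $\partial_tg_t=X_tg_t$ with $g_0=1$, so that $t\alpha=-\db g_t\,g_t^{-1}$. For a holomorphic function $\xi$ put $X_t'=\partial_sg_t\,g_t^{-1}+\Ad_{g_t}\xi$. Then
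\begin{equation*}
\partial_s(t\alpha)=-\db_{t\alpha}X',\qquad W:=\partial_sX-\partial_tX'+[X,X']=0,
\end{equation*}
and every solution of the first equation at $t=1$ has this form. Using \eqref{eq:comm} and the invariance of $\beta$ we compute
\begin{align}
[\partial_t-J_{t\alpha}(X),\,\partial_s-J_{t\alpha}(X')]
&=J_{t\alpha}(\partial_sX-\partial_tX')+J_\partial([X,X'])+\oint\beta(\dd X,X')\nonumber\\
&\qquad+\int\beta(\db_{t\alpha}X\wedge\partial X')-\int\beta(\db_{t\alpha}X'\wedge\partial X)\nonumber\\
&=J_{t\alpha}(W)+\oint\beta(\dd X,X')+\int\beta(\dd X\wedge\dd X')=0,\label{eq:flat}
\end{align}
where the last step is Stokes' theorem. Hence $(\partial_s-J_{t\alpha}(X'))v_t$ solves the differential equation in \eqref{eq:ray}. Its initial value is $-J_\partial(\xi)v=0$, so it vanishes. This is \eqref{eq:master}. If $s$ interpolates between two choices of $X_t$ for the same $\alpha$, we can take $X_1'=0$. So $v_1$ is independent of the choice.
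\end{proof}

For a $\g$-valued 1-form $a$ we define
\begin{equation*}
Y(\Sigma,a)=\exp\Big(-\frac12\int_\Sigma\beta(a^{1,0}\wedge a^{0,1})\Big)\,Y_0(\Sigma,a^{0,1}).
\end{equation*}

\begin{proposition}\label{prop:y}
The maps $Y(\Sigma,a)$ have the following properties.
\begin{enumerate}[(i)]
\item They commute with gluing and reflection. They are smooth in smooth families, and continuous under $L^4$-convergence of forms that are fixed near $\partial\Sigma$.
\item Under an infinitesimal gauge transformation $\dot a=-\dd X-[a,X]$, where $X:\Sigma\to\g$,
\begin{equation}\label{eq:anomaly}
\dot Y=\Big(J_\partial(X)-\frac12\oint_{\partial\Sigma}\beta(a,X)+\frac12\int_\Sigma\beta(\dd a,X)\Big)Y.
\end{equation}
\item $Y(\Sigma,a)$ is injective on $V(\Sigma)$. If $\Sigma$ is a cylinder and $v\neq0$, the operator $Y(\Sigma,a)v$ is injective and has dense range.
\item If $a$ is pulled back from $S^1$, then $Y(C_t,a)$ converges strongly to the identity as $t\to0$.
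\item In the situation of (iv), let $D\subset C_t$ be a disc. Then the operators on $\hh^\lambda$ obtained by inserting vectors of $\hh^0$ into the hole of $Y(C_t\setminus D,a)$ have only the scalars as their commutant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $X_t$ on a glued surface and restrict it to the two pieces. The operators $J$ of the glued circles cancel under contraction, and the integrals add. So the contraction of the two solutions of \eqref{eq:ray} is the solution for the glued surface. For reflection we use $\bar X_t$ on $\Sigma^\dagger$. This conjugates \eqref{eq:ray} and the exponential factor, by \eqref{eq:comm} and because $\beta$ is imaginary while the orientation is reversed. Smoothness and continuity follow from Lemmas \ref{lem:flow} and \ref{lem:dbar}.

(ii) The exponential factor contributes $-\frac12\int\beta(a^{0,1}\wedge\partial X)+\frac12\int\beta(a^{1,0}\wedge\db X)$. Together with \eqref{eq:master} this gives $\dot Y=(J_\partial(X)+\frac12\int\beta(a\wedge\dd X))Y$. Now integrate by parts.

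(iii) Injectivity on $V(\Sigma)$ follows from Lemma \ref{lem:flow} (iii). By fact (c), reparameterizing boundary circles changes $V$ and $Y$ by unitaries. So we may assume that the cylinder is $C_\tau$ and $v=e^{-\tau L_0}$. Let $w_t$ solve $\dot w_t=J(X_t|_{\mathrm{in}})w_t$ with $w_0$ of finite energy. Up to a scalar factor, $v_tw_t$ solves the corresponding equation for $X_t|_{\mathrm{out}}$, with initial value $e^{-\tau L_0}w_0$. So the range of $v_1$ is dense by Lemma \ref{lem:flow} (ii). The same argument applies to its adjoint.

(iv) A path of gauge transformations pulled back from $S^1$ takes $a$ to a constant form $\xi\,\dd\theta$. By (ii) this conjugates all $Y(C_t,a)$ by one unitary. For $a=\xi\,\dd\theta$ we can take $X=-i\tau\xi$ in \eqref{eq:ray}, where $\tau$ is the coordinate along the cylinder. This gives
\begin{equation*}
E:=Y(C_t,a)=\exp\big(-t(L_0+iJ(\xi)+\kappa)\big)
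\end{equation*}
for a real constant $\kappa$. By fact (a) the generator is bounded below, and its eigenspaces are finite-dimensional and span the finite energy vectors.

(v) Again let $a=\xi\,\dd\theta$. Insert the vectors $Y(D,a)$ and $J(X|_{\partial D})Y(D,a)$, where $X$ is $\db_{a^{0,1}}$-holomorphic on $C_t\setminus D$. By the Ward identity, an element $B$ of the commutant commutes with $E$ and with $J(X|_{\mathrm{out}})E-EJ(X|_{\mathrm{in}})$. Up to a fixed complex gauge transformation, $X$ is an arbitrary holomorphic function on $C_t\setminus D$. By Runge's theorem, the pairs $(X|_{\mathrm{out}},X|_{\mathrm{in}})$ are therefore dense in $L\gc\times L\gc$. So $B$ commutes with $J(\Xi)E$ for every $\Xi\in L\gc$. It also preserves the eigenspaces of $E$. Hence it is an endomorphism of the irreducible module of finite energy vectors, and so a scalar.
\end{proof}

For a connected closed surface we define $Y(\Sigma,a)$ by gluing $\Sigma\setminus D$ to a disc $D$. Removing a second disc shows that this is independent of $D$ and compatible with gluing. By (i) and (iv), every $\g$-valued 1-form $A$ on a manifold $N$ defines a conformal transport functor $Y_A$ on the bundle $N\times G$, with Hilbert spaces $\hh^\lambda$ and $Y_A(\Sigma,\phi)=Y(\Sigma,\phi^*A)$.

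\subsection{Cancellation of the Anomaly}

Let $(A,\grb)$ be a string connection on $P$, and let $L$ be the line bundle of $\grb$ over $LP$. The lifts $\sigma$ of a loop $\gamma$ in $M$ form an $LG$-torsor $LP_\gamma$. Writing $a=\sigma^*A$, we equip the bundle $L\otimes\hh^\lambda$ over $LP_\gamma$ with the connection
\begin{equation*}
\tilde\nabla_\xi=\nabla_{\xi^\sharp}+J(\xi)-\frac12\oint\beta(a,\xi)\qquad(\xi\in L\g).
\end{equation*}
Its parallel transport exists and is unitary by Lemma \ref{lem:flow} (iv). It is flat. Indeed, by \eqref{eq:cs} and \eqref{eq:comm} the three summands contribute the terms
\begin{equation*}
\frac12\oint\beta(a,[\xi,\eta]),\qquad\oint\beta(\dd\xi,\eta),\qquad-\oint\beta(\dd\xi,\eta)-\frac12\oint\beta(a,[\xi,\eta])
\end{equation*}
to its curvature. Since $LG$ is connected and simply-connected, parallel transport is independent of the path. We define $\hh^\lambda_\gamma$ to be the Hilbert space of parallel sections. Every lift $\sigma$ identifies it with $L_\sigma\otimes\hh^\lambda$. For a constant loop $x$, the constant lifts identify it with $P_x\times_G\hh^\lambda$.

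Since $G$ is 2-connected, every $\phi:\Sigma\to M$ has a lift $s:\Sigma\to P$ with prescribed boundary lifts, and any two lifts are homotopic through lifts. For a symmetric tensor $q$ on $M$ we put
\begin{equation}\label{eq:Z}
Z_{A,\grb,q}(\Sigma,\phi)=e^{-E_q(\phi)}\,\Hol_\grb(s)\otimes Y(\Sigma,s^*A).
\end{equation}

\begin{theorem}
Formula \eqref{eq:Z} defines a conformal transport functor on $P$. Isomorphic string connections give isomorphic transport functors.
\end{theorem}

\begin{proof}
Vary the lift by $\dot s=-X^\sharp$, and put $a=s^*A$. By \eqref{eq:holvar} and \eqref{eq:cs}, the logarithmic derivative of $\Hol_\grb(s)$ is $-\frac12\int\beta(\dd a,X)$. It cancels the last term of \eqref{eq:anomaly}. The remaining terms say that \eqref{eq:Z} is parallel for $\tilde\nabla$. So it defines an element of $\hh_{\partial\phi}$ that is independent of $s$.

Axioms (T1) to (T4) hold for each of the three factors. For (T5) we define charts by local sections of $LP\to LM$ and local unit sections of $L$, and choose the lifts $s_t$ with the corresponding boundary values. A local section of $P$, with a trivialization of $\grb$ along it, gives an adapted chart.

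For (T6), note that $\phi_n\to\phi$ uniformly. Choose a neighbourhood of the graph of $\phi$ in $\Sigma\times M$ that is homotopy equivalent to $\Sigma$. Over it $P$ has a section, which we use to lift all maps, and the pullback of $\grb$ along the section is given by a 2-form. The three factors then converge, by dominated convergence and Proposition \ref{prop:y} (i). Finally, an isomorphism of gerbes induces an isomorphism of the bundles $L$ that preserves all the structure used.
\end{proof}

\section{Conformal Transport Functors are String Connections}\label{sec:rec}

In this section we prove Theorem \ref{th:main}. Throughout, $Z$ is an arbitrary conformal transport functor on $P$. We write $\ad P_\C=P\times_G\gc$ for the bundle formed by the weight one subspaces of the spaces $\hh^0_x$.

\subsection{Currents}

Let $U\subset\C$ be open and let $\phi:U\to M$ be smooth. A \emph{round disc} is an embedding $B(z,\rho):w\mapsto z+\rho w$ of the closed unit disc into $U$, where $\rho\in\C^\times$. We write $\hh_B$ for the space $\hh^0_\gamma$ of its boundary loop. If $B'$ lies in the interior of $B$, the annulus between them gives an operator $T_{B,B'}:\hh_{B'}\to\hh_B$.

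\begin{definition}
An \emph{observable} at $z\in U$ is a family of vectors $u_B\in\hh_B$, one for each round disc containing $z$ in its interior, such that $T_{B,B'}u_{B'}=u_B$. It is a \emph{current} if $\|u_{B(z,\rho)}\|=O(|\rho|^{-3/2})$ as $\rho\to0$. We denote the space of currents at $z$ by $\mathcal C_z$.
\end{definition}

For example, the vectors $Z(B,\phi)$ form a non-zero current $\mathbf 1$ at every point. If $\phi$ is constant near $z$, the currents are given by $u_{B(z,\rho)}=\rho^{-L_0}v$ with $v$ of weight at most one.

\begin{lemma}\label{lem:currents}
For every current $u$ the limit $\mathrm{sym}(u)=\lim_{\rho\to0}\rho\,u_{B(z,\rho)}$ exists in an adapted chart and is independent of the chart. It defines an exact sequence of smooth vector bundles over $U$,
\begin{equation*}
0\longrightarrow\C\mathbf 1\longrightarrow\mathcal C\stackrel{\mathrm{sym}}{\longrightarrow}\phi^*\ad P_\C\longrightarrow0.
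\end{equation*}
A section $u$ of $\mathcal C$ is smooth if and only if $z\mapsto u(z)_B$ is smooth for every $B$.
\end{lemma}

\begin{proof}
We work near a given point, in an adapted chart. Put $r_n=2^{-n}r_0$, $T_n=T_{B(z,r_n),B(z,r_{n+1})}$ and $Q=2^{-L_0}$. The maps $w\mapsto\phi(z+rw)$ depend smoothly on $(z,r)$ and are constant for $r=0$. By (T3) and (T5), $T_n-Q$ and each of its derivatives in $z$ are $O(r_n)$.

Let $\mathcal X$ be the Banach space of sequences in $\hh^0$ with the norm $\sup_n2^{-3n/2}\|u_n\|$. A current is the same as a solution of $u_n=T_nu_{n+1}$ in $\mathcal X$. We solve this equation by Perron's method. Let $\Pi$ be the projection onto weights zero and one, and consider
\begin{equation*}
\mathcal X\to\Pi\hh^0\oplus\mathcal X,\qquad u\mapsto\big(\Pi u_0,\,(u_n-T_nu_{n+1})_n\big).
\end{equation*}
This map is invertible if every $T_n$ is replaced by $Q$. On weights at least two one uses a geometric series with ratio $2^{-2}2^{3/2}<1$. On weights at most one, one solves forward in $n$, using $\|Q^{-1}\|\leq2<2^{3/2}$. So for small $r_0$ the map itself is invertible, with an inverse that is smooth in $z$. Therefore $u\mapsto\Pi u_0$ trivializes $\mathcal C$, and smooth sections are smooth maps into $\mathcal X$. Comparing $B(z,r_n)$ with a fixed disc and using (T5) gives the stated description of smooth sections.

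The vectors $v_n=r_nu_n$ satisfy $v_n=2Qv_{n+1}+O(2^{-n/2})$. Iterating forward shows that their weight zero components tend to zero. Iterating backward, and using $\|v_n\|=O(2^{n/2})$, shows the same for weights at least two. If $\Pi_1$ is the projection onto weight one, then
\begin{equation}\label{eq:sym}
\lim_{n\to\infty}\Pi_1v_n=r_0\Pi_1u_0-\sum_{n\geq0}r_n\Pi_1(T_n-Q)u_{n+1}.
\end{equation}
The series converges with all derivatives in $z$, and its sum is $O(r_0^2)\|\Pi u_0\|$. So the limit is a smooth surjection onto $\gc$ if $r_0$ is small. Its kernel is one-dimensional and contains $\mathbf 1$.

For a general small $\rho$, choose $n$ with $\frac14\leq r_n/|\rho|\leq\frac12$. Then $u_{B(z,\rho)}=((r_n/\rho)^{L_0}+O(\rho))u_n$, so the full limit exists. Using different adapted charts at the two ends of this annulus shows that it is independent of the chart.
\end{proof}

For a smooth section $u$ of $\mathcal C$ we define $(\partial_{\bar z}u)(z)_B=\partial_{\bar z}(u(z)_B)$. This is an observable at $z$, because the operators $T_{B,B'}$ do not depend on $z$.

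\begin{proposition}\label{prop:nabla}
The observable $\partial_{\bar z}u$ is a current. There is a unique linear connection $\nabla$ on $\ad P_\C$ such that, for all $\phi$ and $u$,
\begin{equation*}
\mathrm{sym}(\partial_{\bar z}u)=(\phi^*\nabla)_{\bar z}\,\mathrm{sym}(u).
\end{equation*}
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Put $S(z,r,b)=T_{B(z,r),B(z+rb,r/2)}$. This operator is smooth up to $r=0$, where it equals $e^{bL_{-1}}Q$ and is holomorphic in $b$. Hence
\begin{equation*}
r^{-1}\partial_{\bar b}S(z,r,0)=N(z)+O(r),\qquad N(z):=\partial_r\partial_{\bar b}S(z,0,0).
\end{equation*}
Differentiating $u(z+r_nb)_{B(z,r_n)}=S(z,r_n,b)\,u_{n+1}(z+r_nb)$ at $b=0$ gives
\begin{equation*}
(\partial_{\bar z}u)_n=(N+O(r_n))\,u_{n+1}+T_n\,\partial_{\bar z}(u_{n+1}).
\end{equation*}
This sequence lies in $\mathcal X$, so $\partial_{\bar z}u$ is a current. We multiply by $r_n$, apply $\Pi_1$ and pass to the limit. Since \eqref{eq:sym} converges with its derivatives, we obtain
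\begin{equation*}
\mathrm{sym}(\partial_{\bar z}u)=\partial_{\bar z}\,\mathrm{sym}(u)+2\Pi_1N\,\mathrm{sym}(u).
\end{equation*}
The derivative of $w\mapsto\phi(z+rw)$ at $r=0$ is the linear map $\dd\phi_z$. By the chain rule, $N(z)$ is a real-linear function of $\dd\phi_z$ that depends smoothly on $\phi(z)$ and on nothing else. So on weight one
\begin{equation*}
2\Pi_1N=\omega(\partial_{\bar z}\phi)+\omega'(\partial_z\phi)
\end{equation*}
for $\mathrm{End}(\gc)$-valued 1-forms $\omega$ and $\omega'$ on an open subset of $M$. Composing $\phi$ with a rotation by $e^{i\vartheta}$ preserves the notion of a current and multiplies $\mathrm{sym}$ by a constant. It multiplies $\partial_{\bar z}$ by $e^{-i\vartheta}$ and $\partial_z$ by $e^{i\vartheta}$. Thus $\omega'=0$, and $\nabla=\dd+\omega$ has the required property locally. A connection is determined by the $(0,1)$-parts of all its pullbacks, so these local connections are unique and fit together.
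\end{proof}

\subsection{The Connection}

We now show that $\nabla$ comes from a connection on $P$, and that it governs the transport between constant loops.

\begin{lemma}\label{lem:ward}
Let $C\subset\C$ be a cylinder with any label, let $\phi:C\to M$ be smooth and constant near both ends, and let $v\in V(C)$. Let $X$ be a section of $\phi^*\ad P_\C$ that is holomorphic for $\phi^*\nabla$ on a neighbourhood of $C$. Then $Z(C,\phi)v$ is analytic, and $J_\partial(X)$ maps it to a multiple of itself.
\end{lemma}

\begin{proof}
Here $\phi$ is extended by constants. The vector is analytic by (T3), applied to collars of the ends. Lift $X$ to a smooth section $u$ of $\mathcal C$. By Proposition \ref{prop:nabla}, $\partial_{\bar z}u$ is a function times $\mathbf 1$. Solving a scalar $\db$-equation, we can arrange $\partial_{\bar z}u=0$.

For $z$ in the interior of $C$ choose a small round disc $B$ around $z$, and insert $u(z)_B$ into $Z(C\setminus B,\phi)v$. The result $F(z)\in\hh_{\partial\phi}$ is independent of $B$ and holomorphic in $z$. Near the ends, $u(z)$ is the weight one vector $X(z)$ plus a multiple of $\mathbf 1$. By (V3), the integral of $F\,\dd z/2\pi i$ around a circle near either end is obtained by composing $Z(C,\phi)v$ with $J(X)$ at that end and adding a multiple of $Z(C,\phi)v$. The two integrals agree by Cauchy's theorem.
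\end{proof}

\begin{proposition}\label{prop:A}
The connection $\nabla$ is induced by a unique connection $A$ on $P$. Let $C$ be a cylinder with any label, and let $s:C\to P$ be smooth and constant near both ends. Then, in the frames given by $s$, $Z(C,p\circ s)$ is a multiple of $Y(C,s^*A)$.
\end{proposition}

\begin{proof}
Consider a path from $x$ to $y$ with sitting instants, and let $\tau$ be its parallel transport for $\nabla$. Let $R:\hh^0_x\to\hh^0_y$ be the operator of the cylinder $C_1$ mapped along the path. Parallel sections along the path are holomorphic on the cylinder. So Lemma \ref{lem:ward} gives
\begin{equation*}
J(\tau\xi)R-RJ(\xi)=e(\xi)R\qquad(\xi\in(\ad P_\C)_x)
\end{equation*}
with scalars $e(\xi)$. If the path is close to a constant one, then $\langle\Omega,R\Omega\rangle\neq0$ and the weight one block $R_1$ of $R$ is invertible. The vacuum matrix element gives $e(\xi)=0$, and the weight one block gives
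\begin{equation}\label{eq:pt}
\ad(\tau\xi)=R_1\ad(\xi)R_1^{-1}.
\end{equation}
So $\tau$ preserves the bracket. By (T2) the reversed path has the operator $R^*$. Taking the adjoint of \eqref{eq:pt} for the reversed path, and using $\ad(\xi)^*=-\ad(\bar\xi)$, shows that $\tau$ commutes with conjugation. All derivations of $\g$ are inner, so $\nabla$ comes from a unique connection $A$ on $P$.

For the second claim, realize $C$ as a round annulus, with some parameterizations of its boundary. Put $\alpha=(s^*A)^{0,1}$. Choose $X_t$ and $g_t$ as in the proof of Proposition \ref{prop:y0}, on a neighbourhood of $C$. Let $v$ span $V(C)$. By Lemma \ref{lem:flow}, the differential equation in \eqref{eq:ray} has a solution $w_t$ with the analytic \emph{end} value $w_1=Z(C,p\circ s)v$.

Let $\xi\in\gc[z,z^{-1}]$. By \eqref{eq:flat}, $J_{t\alpha}(\Ad_{g_t}\xi)w_t$ solves the same equation. By Lemma \ref{lem:ward} it is a multiple of $w_t$ at $t=1$, and hence also at $t=0$. So $\gc[z,z^{-1}]$ acts on $w_0$ by scalars. This Lie algebra is perfect, and the central term of \eqref{eq:comm} vanishes on it by Cauchy's theorem. Thus the scalars are zero. Laurent polynomials are dense among holomorphic functions, so $w_0\in V(C)=\C v$. Therefore $w_1$ is a multiple of $Y_0(C,\alpha)v$.
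\end{proof}

\subsection{Rigidity}

The main result of this subsection is that cylinders between constant loops control the whole transport functor.

\begin{theorem}\label{th:rigid}
Let $Z'$ be a conformal transport functor of the form $Y_A$ or $Z_{A,\grb,q}$, with Hilbert spaces $\hh'^\lambda_\gamma$. Let $Z$ be any conformal transport functor on the same bundle. Suppose that $Z(C,\phi)$ is a multiple of $Z'(C,\phi)$ for every labelled cylinder $C$ and every smooth $\phi$ that is constant near both ends. Then there are an abelian transport functor $\ell$ and unitaries $\hh^\lambda_\gamma\cong\hh'^\lambda_\gamma\otimes L_\gamma$, equal to the identity over constant loops, under which
\begin{equation*}
Z(\Sigma,\phi)=Z'(\Sigma,\phi)\otimes\ell(\Sigma,\phi)
\end{equation*}
for all surfaces, labels and maps.
\end{theorem}

The theorem is proved with three lemmas. Note that $Z'$ inherits properties (iii) and (v) of Proposition \ref{prop:y}. By (T6), the hypothesis extends to maps with creases. The first lemma concerns the label $0$.

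\begin{lemma}\label{lem:N}
For every contractible loop $\gamma$ there is an isometry $U_\gamma:\hh'^0_\gamma\to\hh^0_\gamma$ with the following properties. For every smooth map on a disc $D$ with outgoing loop $\gamma$, and on a cylinder $R$ from $\gamma$ to $\delta$, there are non-zero numbers $n(D)$ and $m(R)$ with
\begin{equation*}
Z(D)=n(D)\,U_\gamma Z'(D),\qquad Z(R)\,U_\gamma=m(R)\,U_\delta Z'(R).
\end{equation*}
For a constant loop, $U_\gamma$ is a scalar.
\end{lemma}

\begin{proof}
Let $I$ be the set of cylinders in $M$ that are constant near their incoming end and have the outgoing loop $\gamma$. Choose a non-zero block for each $i\in I$, and let $Z_i$ and $Z_i'$ be the resulting operators. By hypothesis $Z_j^*Z_i=c_{ji}Z_j'^*Z_i'$ for numbers $c_{ji}$. So for finitely many vectors $\xi_i$,
\begin{equation*}
\Big\|\sum_iZ_i\xi_i\Big\|^2=\sum_{i,j}c_{ji}\langle Z_j'\xi_j,Z_i'\xi_i\rangle.
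\end{equation*}
The $Z_i'$ have dense ranges, so the kernel $c_{ji}$ is positive semidefinite. Let $N_\gamma$ be the Hilbert space spanned by vectors $n_i$ with $\langle n_j,n_i\rangle=c_{ji}$. Then $Z_i'\xi\otimes n_i\mapsto Z_i\xi$ embeds $\hh'^0_\gamma\otimes N_\gamma$ isometrically into $\hh^0_\gamma$. For a cylinder $R$ we have $Z(R)(\eta\otimes n_i)=Z'(R)\eta\otimes n_{R\circ i}$. Hence $Z(R)$ restricts to $Z'(R)\otimes m(R)$ for a bounded operator $m(R):N_\gamma\to N_\delta$.

Let $m_t=m(C_{t/2}(\gamma))$. By (T4), $m_t$ tends strongly to the identity. Comparing Hilbert--Schmidt norms gives
\begin{equation*}
\Tr Z(C_t(\gamma))\geq\Tr Z'(C_t(\gamma))\cdot\|m_t\|_{\mathrm{HS}}^2.
\end{equation*}
By Proposition \ref{prop:weyl}, applied to $Z$ and to $Z'$, we conclude that $\dim N_\gamma\leq1$.

A smooth map on a disc is a limit, in the sense of (T6), of maps that are constant near an interior point. As $Z'(D)\neq0$, it follows that $Z(D)=Z'(D)\otimes n(D)$ for a vector $n(D)\in N_\gamma$, and that $n(R\circ D)=m(R)n(D)$.

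We show that $n(D)\neq0$. Suppose two maps on $D$ agree outside a smaller disc $D_0$, and $n(D_0)\neq0$ for both. Since the spaces $N$ have dimension at most one, $n(D)$ vanishes for both maps or for neither. Moreover, by (T5), $n(D_0)\neq0$ whenever the map on $D_0$, rescaled to the unit disc, is close to a constant.

Now let $\phi_t$ be a smooth homotopy on $D$ that starts at a constant map and is stationary near $\partial D$. Cover its support by finitely many round discs that are so small that all rescaled restrictions of all $\phi_t$ are close to constants. Let $(\chi_j)$ be a subordinate partition of unity. The maps $z\mapsto\phi_{t+\epsilon(\chi_1+\dots+\chi_j)(z)}(z)$ lead from $\phi_t$ to $\phi_{t+\epsilon}$ by changes in one disc at a time. For small $\epsilon$, uniformly in $t$, the previous paragraph applies to each change. So $n(D)\neq0$ for $\phi_1$. Every smooth map on a disc is the restriction of such a $\phi_1$ to a smaller disc. Hence $n(D)\neq0$ always, and $\dim N_\gamma=1$.

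Every smooth cylinder $R$ starting at a contractible loop can be completed to a smooth disc, so $m(R)\neq0$. Unit vectors in the lines $N_\gamma$ now define the $U_\gamma$. For a constant loop, a constant cylinder in $I$ shows that $U_\gamma$ is a scalar.
\end{proof}

Let $\Sigma$ be connected, and let $\phi$ be smooth and constant near each boundary circle. We call $(\Sigma,\phi)$ \emph{good} if, for a disc $D$ in the interior with boundary loop $\gamma$, there is a number $c_D\neq0$ such that
\begin{equation*}
Z(\Sigma\setminus D,\phi)\circ U_\gamma=c_D\,Z'(\Sigma\setminus D,\phi)\qquad\text{for all labels on }\partial\Sigma.
\end{equation*}
Suppose $D_0\subset D$, and put $R=D\setminus D_0$. By Lemma \ref{lem:N} and the density of the range of $Z'(R)$, the conditions for $D$ and $D_0$ are equivalent, with $c_{D_0}=m(R)c_D$. Any two discs are related by a chain of inclusions. So goodness and the number $c(\Sigma,\phi)=c_Dn(D)$ are independent of $D$, and
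\begin{equation}\label{eq:good}
Z(\Sigma,\phi)=c(\Sigma,\phi)\,Z'(\Sigma,\phi)\qquad\text{for all labels.}
\end{equation}
The definition gives the following \emph{locality} property. If a disc $D$ is replaced by another disc $D'$, with any complex structure and map such that the total map is smooth, then the surface remains good. The number $c$ is multiplied by $n(D')/n(D)$, which does not depend on the rest of the surface.

We call $(\Sigma,\phi)$ \emph{compressible} if $\Sigma$ can be cut into pieces of genus zero along disjoint circles whose images in $M$ are contractible. This property is preserved when a disc is replaced, and when a disc near which $\phi$ is constant is removed.

\begin{lemma}\label{lem:good}
Compressible surfaces are good. Removing from one a disc near which $\phi$ is constant does not change $c$.
\end{lemma}

\begin{proof}
By locality, goodness is invariant under homotopies that are stationary near the boundary. Constant maps are good by (T3), and discs are good by Lemma \ref{lem:N}. By (V2), gluing good surfaces along constant loops gives a good surface.

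Next consider a cylinder mapped along a path from $x$ to $y$. By hypothesis $Z=c_\lambda Z'$ on it for the label $\lambda$. Take the constant pair of pants at $x$. Attach our cylinder to its outgoing circle, and the reflected cylinder to both incoming circles. The result is homotopic, relative to its boundary, to the constant map $y$, so it is good. Thus $c_\nu\bar c_\lambda\bar c_\mu$ is one and the same non-zero number for all labels $(\lambda,\mu;\nu)$ with non-zero $V$.

Put $u_\lambda=c_\lambda/c_0$. The labels $(0,0;0)$ and $(0,\lambda;\lambda)$ give $|u_\lambda|=1$, and then $u_\nu=u_\lambda u_\mu$ in general. By (V1) the $u_\lambda$ form a subgroup of $\mathrm U(1)$ of order at most $|\Lambda|$. They vary continuously when the path is shrunk to a constant, so they are all $1$. Choosing $D$ in a constant collar, we conclude that the cylinder is good.

Now let $(\Sigma,\phi)$ be compressible. After a homotopy, $\phi$ is constant near the cutting circles. In each piece, join a base point to the boundary circles by arcs whose complement is a disc. Push the images of the arcs into collars of the circles. After this homotopy the piece is glued from a constant surface, cylinders along paths, and one disc. So $(\Sigma,\phi)$ is good. For the last assertion, fill in the constant disc in the equation that defines $c_D$.
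\end{proof}

We now turn to arbitrary loops, and put $\hh_\gamma=\bigoplus_\lambda\hh^\lambda_\gamma$ and $\hh'_\gamma=\bigoplus_\lambda\hh'^\lambda_\gamma$. Let $\mathcal A_\gamma$ be the set of surfaces in $M$ obtained from some $C_t(\gamma)$ by replacing finitely many discs, one after the other, and then making finitely many holes in places where the map is constant. It is closed under composition and reflection. Any two cylinders $C_t(\gamma)$ are related by replacements of discs, since a change of complex structure can be divided into changes supported in discs. So any two elements of $\mathcal A_\gamma$ are related by replacing discs and by making or filling constant holes.

Given $\Sigma\in\mathcal A_\gamma$, choose labels, a block, and vectors to be inserted at the holes. Then $Z$ and $Z'$ yield operators $O$ on $\hh_\gamma$ and $O'$ on $\hh'_\gamma$. Identifying the two ends of $\Sigma$ gives a compressible torus with holes, and we denote its number $c$ by $c(\Sigma)$.

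\begin{lemma}\label{lem:L}
The operators $O'$ span a dense subalgebra of the compact operators on $\hh'_\gamma$. There are a hermitian line $L_\gamma$ and a unitary $\hh_\gamma\cong\hh'_\gamma\otimes L_\gamma$, preserving labels, under which $O=c(\Sigma)\,O'\otimes1$ for all choices. For a constant loop we can take the identity.
\end{lemma}

\begin{proof}
The $O'$ span a $*$-algebra $\mathfrak B$ of compact operators. By (T4), an element of its commutant preserves each $\hh'^\lambda_\gamma$. Let $D\subset C_t(\gamma)$ be a disc, and replace it by a disc with one constant hole. By Proposition \ref{prop:y} (iii), the vectors produced in this way at $\partial D$ are dense. So by Proposition \ref{prop:y} (v), the commutant acts by a scalar on each $\hh'^\lambda_\gamma$. A hole labelled $\lambda$ gives a non-zero operator $\hh'^0_\gamma\to\hh'^\lambda_\gamma$, so these scalars agree. Thus $\mathfrak B$ is irreducible, and hence dense in the compact operators.

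By locality,
\begin{equation*}
\frac{c(\Sigma_1\circ\Sigma)}{c(\Sigma_2\circ\Sigma)}=\frac{c(\Sigma_1)}{c(\Sigma_2)}\qquad(\Sigma,\Sigma_1,\Sigma_2\in\mathcal A_\gamma).
\end{equation*}
So $c(\Sigma_1\circ\Sigma)/(c(\Sigma_1)c(\Sigma))$ is independent of $\Sigma_1$, and by symmetry of $\Sigma$. Taking $\Sigma_1=\Sigma=C_{t_{2n}}(\gamma)$ and using Proposition \ref{prop:weyl}, we see that this constant is $1$. Thus $c$ is multiplicative. By (T2), $c(\Sigma^\dagger)=\overline{c(\Sigma)}$, and by \eqref{eq:good}, $\Tr O=c(\Sigma)\Tr O'$.

The assignment $O'\mapsto c(\Sigma)^{-1}O$ therefore respects products, adjoints and traces. It extends to a $*$-homomorphism on $\mathfrak B$ that preserves Hilbert--Schmidt norms. It also preserves operator norms, since $\|T\|$ is determined by the traces of the powers of $T^*T$. So it extends to a representation of the compact operators of $\hh'_\gamma$ on $\hh_\gamma$, which is non-degenerate by (T4). Hence $\hh_\gamma\cong\hh'_\gamma\otimes L_\gamma$ for a multiplicity space $L_\gamma$, and $\dim L_\gamma=1$ because traces are preserved. The cylinders $C_t(\gamma)$ with a fixed label show that labels are preserved.

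If $\gamma$ is constant, the proof of irreducibility uses only constant maps. For these $O=O'$ and $c=1$, so the representation is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
We choose unit vectors in the lines $L_\gamma$ and identify $\hh_\gamma$ with $\hh'_\gamma$. Let $\Sigma$ be connected with boundary loops $\gamma_1,\dots,\gamma_r$, $r\geq1$. Suppose first that $\phi$ is smooth and has collars of the form $C_\epsilon(\gamma_j)$.

Glue $\Sigma$ to $\Sigma^\dagger$, inserting surfaces $\Sigma_j\in\mathcal A_{\gamma_j}$ between them. The result is compressible. Indeed, it suffices to check this for $\Sigma_j=C_t(\gamma_j)$. In that case we cut $\Sigma$ into a disc along arcs, and the doubles of these arcs have contractible images. By locality the number $c$ of the glued surface is $c_0\prod_jc(\Sigma_j)$, where $c_0\neq0$ does not depend on the $\Sigma_j$. By \eqref{eq:good} and Lemma \ref{lem:L},
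\begin{equation*}
\langle Z(\Sigma,\phi)w,\;T\,Z(\Sigma,\phi)v\rangle=c_0\,\langle Z'(\Sigma,\phi)w,\;T\,Z'(\Sigma,\phi)v\rangle.
\end{equation*}
Here $v$ and $w$ are blocks for any two labellings, and $T$ is any tensor product of operators $O'$, transposed at incoming circles. By density this holds for all compact $T$. Hence
\begin{equation*}
Z(\Sigma,\phi)v\otimes\overline{Z(\Sigma,\phi)w}=c_0\,Z'(\Sigma,\phi)v\otimes\overline{Z'(\Sigma,\phi)w}.
\end{equation*}
Fix $w\neq0$. Taking $v=w$ gives $Z(\Sigma,\phi)w=\ell\,Z'(\Sigma,\phi)w$ with $|\ell|^2=c_0$. It follows that $Z(\Sigma,\phi)=\ell\,Z'(\Sigma,\phi)$ for all labels.

For a general $\phi$, attach cylinders $C_t(\gamma_j)$, round off all creases and apply (T6). The operators of the attached cylinders are injective and can be cancelled. So again $Z(\Sigma,\phi)=\ell(\Sigma,\phi)Z'(\Sigma,\phi)$ with a factor independent of the labels, which is invariantly an element of $L_{\partial\phi}$.

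Since $Z'(\Sigma,\phi)$ is injective, $\ell$ inherits gluing, unitarity, smoothness, rounding and the value $1$ on constant maps. We define it on closed surfaces by removing a disc, as we did for $Y$. It never vanishes: every smooth $(\Sigma,\phi)$ is a piece of a smooth one with collars of the above form, and every $(\Sigma,\phi)$ is glued from smooth pieces.
\end{proof}

\subsection{Proof of the Classification}\label{sec:proof}

We now prove Theorem \ref{th:main}. Let $A$ be the connection of Proposition \ref{prop:A}. The pullback $p^*Z$ is a conformal transport functor over the manifold $P$, on the trivial bundle $p^*P=P\times G$. By Proposition \ref{prop:A} and Theorem \ref{th:rigid},
\begin{equation*}
p^*Z\cong Y_A\otimes\ell
\end{equation*}
for an abelian transport functor $\ell$ on $P$. Proposition \ref{prop:ab} (i) yields a symmetric tensor $\tilde q$ and a gerbe $\grb$ over $P$. Let $H$ be the curvature of $\grb$.

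Let $s$ be a smooth map from a disc to $P$ that is constant near the boundary. Consider a vertical variation $\dot s=-X^\sharp$ supported in the interior. It does not change $p^*Z$. So by \eqref{eq:anomaly} and \eqref{eq:cs}, the logarithmic derivative of $\ell$ is $\int s^*\iota_{\dot s}CS(A)$. Separating real and imaginary parts, we find
\begin{equation*}
\frac{\dd}{\dd t}E_{\tilde q}(s_t)=0,\qquad\int s^*\iota_{\dot s}(H-CS(A))=0.
\end{equation*}
The second equation shows that $H-CS(A)$ is horizontal. Its derivative is horizontal by \eqref{eq:cs}, so it is the pullback of a 3-form on $M$. Hence $(A,\grb)$ is a string connection. In the first equation, the second order term $\tilde q(\dot s,\Delta s)$ shows that $\tilde q$ is horizontal. The remaining term then shows that $\tilde q$ is $G$-invariant. So $\tilde q=p^*q$.

We apply Theorem \ref{th:rigid} a second time, now over $M$, and obtain $Z\cong Z_{A,\grb,q}\otimes\ell'$. Let $\Sigma$ be closed and connected, and let $\phi$ be smooth and constant near a disc $D$. Choose a lift $s$ that is constant near $D$. Then
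\begin{equation*}
Z(\Sigma\setminus D,\phi)=\ell(\Sigma,s)\,Y(\Sigma\setminus D,s^*A)=Z_{A,\grb,q}(\Sigma\setminus D,\phi),
\end{equation*}
so $\ell'(\Sigma,\phi)=1$. By (T6), applied to the complement of another disc, this extends to all $\phi$. Proposition \ref{prop:ab} (ii) now gives $Z\cong Z_{A,\grb,q}$.

For uniqueness, recall that isomorphisms are the identity over constant loops. On a cylinder mapped along a path we may use the horizontal lift in \eqref{eq:Z}. This shows that its operator is a positive multiple of $e^{-tL_0}$ composed with the parallel transport of $A$. So $A$ is determined by \eqref{eq:pt}. The values on the surfaces $\Sigma\setminus D$ above then determine $e^{-E_q(p\circ s)}\Hol_\grb(s)$ for maps $s$ of closed surfaces that are constant near a disc, and by continuity for all $s$. The modulus determines $q$, and the phase determines the isomorphism class of $\grb$.

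Finally, by Lemma \ref{lem:L} an automorphism acts by a scalar on each $\hh_\gamma$. Such scalars define an automorphism if and only if they form a character of the free abelian group on loops that is trivial on boundaries. These are the characters of $\mathrm H_1(M,\Z)$. This completes the proof of Theorem \ref{th:main}.\qed

\section{Surface Holonomy}\label{sec:hol}

For a closed Riemann surface $\Sigma$ and a map $\phi:\Sigma\to M$, we define the \emph{conformal holonomy} of a string connection to be
\begin{equation*}
\Hol_{A,\grb}(\Sigma,\phi):=Z_{A,\grb,0}(\Sigma,\phi)\in V(\Sigma)^*.
\end{equation*}
It depends only on the isomorphism class of $(A,\grb)$, involves no base point or marking, and is invariant under isomorphisms of Riemann surfaces. If $\grb$ is tensored with the pullback of an abelian gerbe over $M$, it is multiplied by the ordinary holonomy of that gerbe.

The reduced surface holonomy of \cite[Section 5]{SW2} takes values in an abelian group. The conformal holonomy, in contrast, sees the non-abelian connection $A$. Let $\gamma$ be a loop in $M$. Let $\Sigma$ be the torus obtained by closing up $C_T$, mapped to $M$ so that its circles are constant and traverse $\gamma$. Let $b^\lambda$ be the block defined by $e^{-TL_0}$ on $\hh^\lambda$. Cutting $\Sigma$ into two cylinders and using horizontal lifts in \eqref{eq:Z}, we obtain
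\begin{equation*}
\Hol_{A,\grb}(\Sigma,\phi)(b^\lambda)=\Tr_{\hh^\lambda}\big(\mathrm{hol}_A(\gamma)\,e^{-TL_0}\big).
\end{equation*}
The leading coefficient as $T\to\infty$ is the Wilson loop of $A$ in the irreducible representation of $G$ with highest weight $\lambda$. Since $A$ can be any connection on a bundle with $k\,c(P)=0$, these Wilson loops need not be homotopy invariant, as they are in the fake-flat theory.

\end{document}
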